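\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Asheim--Huybrechs Conjecture for the Oscillatory Bessel Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomials orthogonal with respect to the Bessel function $J_\nu$ on $(0,\infty)$. They play the role of the kissing polynomials in complex Gaussian quadrature for the Hankel transform. Following computations of Asheim and Huybrechs, their zeros have been expected to gather along the line $\re x=\pi\nu/2$, and this is known for $\nu\le 1/2$. We settle the question for every order: the prediction is true for $\nu\le1$ and false for every $\nu>1$. The correct line is $\re x=\pi(\nu-2k)/2$, where $k$ is the integer with $-1<\nu-2k\le1$.

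We also prove that the polynomials exist for all large degrees, and that the quadrature rule converges, at a sharp algebraic rate. The jumps of the line are tied to a single real zero that escapes to infinity, and to orders just above each odd integer at which the Hankel determinants vanish. The proofs use the Riemann--Hilbert method, with a Laguerre parametrix at the origin on the scale $1/\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An oscillatory integral can be approximated by a Gaussian rule whose nodes are the zeros of polynomials orthogonal with respect to the oscillatory factor itself. Such rules become very accurate at high frequency. But the weight is not positive, so the existence of the polynomials, the location of their zeros and the convergence of the rule all require proof. The subject has grown around two model problems.

The first is the weight $e^{i\omega x}$ on $[-1,1]$, which gives the kissing polynomials \cite{ADHW,CDHI}. For degree $n$ and $\omega=\lambda n$, their asymptotics were found by Dea\~no \cite{De} below a critical value of $\lambda$, by Celsus and Silva \cite{CS} above it, and by Barhoumi, Celsus and Dea\~no \cite{BCD} for complex $\lambda$. Celsus and Silva met two effects that are typical of oscillatory weights: one zero that stays away from the others, and exceptional parameters at which the asymptotic construction breaks down.

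The second is the Hankel transform $\int_0^\infty f(x)J_\nu(\omega x)\,dx$, considered by Asheim and Huybrechs \cite{AH}. Here $\omega$ can be scaled out. Put
\begin{equation}\label{eq:L}
\cL[f]=\lim_{s\downarrow0}\int_0^\infty f(x)J_\nu(x)e^{-sx}\,dx,\qquad
\Delta_n(\nu)=\det\big(\cL[x^{i+j}]\big)_{i,j=0}^{n-1}.
\end{equation}
Exactly when $\Delta_n(\nu)\ne0$, there is a unique monic polynomial $P_n$ of degree $n$ with
\[
\cL[x^jP_n]=0,\qquad j=0,\dots,n-1,
\]
and we then say that $P_n$ exists. Its coefficients are real. Asheim and Huybrechs observed numerically that, as $n\to\infty$, the zeros of $P_n$ gather along the vertical line
\begin{equation}\label{eq:AH}
\re x=\frac{\pi\nu}{2}.
\end{equation}
We refer to this prediction as the Asheim--Huybrechs conjecture. For $\nu=0$ it follows from a reduction to a positive weight. Dea\~no, Kuijlaars and Rom\'an \cite{DKR} proved it for $0\le\nu\le1/2$, for the zeros away from the real axis and from the two ends of the zero distribution. Their local parametrix at the origin could be constructed only in that range. As far as we know, nothing has been proved for $\nu>1/2$, not even that $P_n$ exists for large $n$.

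In this paper we treat all $\nu>0$. The conjecture turns out to fail as soon as $\nu>1$, and both effects found in \cite{CS} have counterparts that explain the failure.

\section{Statement of Main Results}

Given $\nu>0$, define an integer $k\ge0$ and a number $\beta$ by
\begin{equation}\label{eq:beta}
\beta=\frac\nu2-k,\qquad -\frac12<\beta\le\frac12,
\end{equation}
and put
\[
\varepsilon_n=\frac{\log n}{n}+\frac{n^{2\beta-1}}{(\log n)^{\nu+2k+1}}+\frac{(\log n)^{\nu+2k-1}}{n^{2\beta+1}} .
\]
Note that $\varepsilon_n\to0$, also when $\beta=1/2$.

\begin{theorem}\label{thm:line}
Let $\nu>0$. Then $P_n$ exists for all large $n$, and its zeros $x_1,\dots,x_n$ have the following properties.
\begin{enumerate}[(i)]
\item The points $x_j/(i\pi n)$ accumulate only on $[-1,1]$, and their normalized counting measures converge weakly to
\[
d\mu(s)=\frac1\pi\log\frac{1+\sqrt{1-s^2}}{|s|}\,ds,\qquad -1<s<1.
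\]
\item For each $\delta_0>0$, uniformly over the zeros with $\delta_0\le|\im x_j|/(\pi n)\le1-\delta_0$,
\[
\re x_j=\pi\beta+O(\varepsilon_n).
\]
\item The mean of the zeros is $\frac1n\sum_j x_j=\pi\beta+O(\varepsilon_n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The zeros gather along \eqref{eq:AH}, in the sense of (ii), if and only if $\nu\le1$.
\end{corollary}

Thus the true line never leaves the strip $|\re x|\le\pi/2$. For $\nu=2$ it is the imaginary axis. For $\nu=3/2$ it is $\re x=-\pi/4$, so that almost all nodes lie in the left half-plane. As in \cite{DKR}, part (ii) makes no claim about the zeros closest to $\pm i\pi n$. Those closer to the real axis are the subject of the next result, in which
\[
\tau=\tau_n=\frac2\pi\log n
\]
and $L_j^{(\nu)}$ is the Laguerre polynomial.

\begin{theorem}\label{thm:fine}
Let $\nu>0$.
\begin{enumerate}[(i)]
\item With $j=\lceil\nu/2\rceil-1$, locally uniformly for $\zeta\in\C$,
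\[
\frac{P_n(\zeta/\tau)}{P_n(0)}\to e^{-\zeta/2}\,\frac{L_j^{(\nu)}(\zeta)}{L_j^{(\nu)}(0)} .
\]
\item There is $A=A(\nu)>0$ such that, for large $n$, $P_n$ has a simple real zero, called the outlier, which is asymptotic to
\begin{align*}
&A\,n^{2\beta}(\log n)^{-\nu-2k-1}&&\text{if $\beta>0$ and $n+k$ is even},\\
-&A\,n^{-2\beta}(\log n)^{\nu+2k-1}&&\text{if $\beta\le0$ and $n+k$ is odd}.
\end{align*}
\item Let $x^{(n)}$ be a zero of $P_n$, other than the outlier, with $|x^{(n)}|=n^{s+o(1)}$ and $0<s<1$. Then
\[
\re x^{(n)}\to\pi\sgn(\beta)\min\Big\{|\beta|,\ \Big(\frac12-|\beta|\Big)\frac{s}{1-s}\Big\}.
\]
\end{enumerate}
\end{theorem}

As $\nu$ approaches an odd integer from the left, the outlier moves out along the positive axis. On the other side of that integer it is found on the negative axis, and the line has moved by $-\pi$. In between, the polynomial ceases to exist.

\begin{theorem}\label{thm:nonexist}
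Fix an integer $k\ge0$. For every large $n$ with $n+k$ even there is an order
\[
\nu_n=2k+1+\big(4k+2+o(1)\big)\frac{\log\log n}{\log n}
\]
such that $\Delta_n(\nu_n)=0$.
\end{theorem}

The slow convergence of $\nu_n$ helps to explain why computations suggest \eqref{eq:AH} well beyond $\nu=1$. For example, $\Delta_4(\nu)=-9(\nu^4-17\nu^2-128)$ has its only positive zero at $\nu\approx4.76$.

Finally, let $Q_n$ be the Gaussian rule for $\cL$. This is the interpolatory rule at the zeros of $P_n$, with derivatives used at any multiple zero.

\begin{theorem}\label{thm:quad}
Let $\nu,c,\eta>0$, and let $f$ be analytic and of polynomial growth on
\[
\Omega=\{x:\ \re x\ge-c-\eta|\im x|\}.
\]
For large $n$, the only node that can lie outside $\Omega$ is a negative outlier. If that node is omitted from the rule, then
\[
|Q_n[f]-\cL[f]|\le n^{-2c/\pi+o(1)}.
\]
The exponent is sharp: for $f(x)=1/(x+c)$ the error is $n^{-2c/\pi+o(1)}$.
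\end{theorem}

We describe the origin of the proof. As in \cite{DKR}, we rotate the contour, which produces a weight on a line that decays like $e^{-|y|}$ and has a phase jump at the origin. The Riemann--Hilbert problem, the equilibrium measure and the use of Szeg\H{o} functions also follow \cite{DKR}; see \cite{KM} for weights of this decay. The phase jump determines $\nu/2$ only modulo integers. This is the ambiguity known for Fisher--Hartwig singularities \cite{BT,DIK}, where the representative of least modulus normally dominates. Here the leading singular term of the weight cannot change the representative. The change comes from the much smaller term $J_\nu$, at the cost of a power of $\log n$, and a power of $n$ eventually outweighs this cost. We capture it with a Laguerre parametrix of degree $k$. Parametrices of this kind were introduced for the birth of a cut \cite{Cl} and, at a hard edge, by Bertola and Lee \cite{BL}.

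\subsection*{Overview of the Paper}
Section~\ref{sec:I} sets up the Riemann--Hilbert problem and opens the lens. Section~\ref{sec:origin} constructs the parametrix at the origin. Section~\ref{sec:II} completes the steepest descent analysis and proves Theorem~\ref{thm:nonexist}. The other theorems are proved in Section~\ref{sec:proofs}.

Sections~\ref{sec:I} and \ref{sec:origin} use only the equality in \eqref{eq:beta}. They hold for any fixed integer $k\ge0$, uniformly for $\nu$ in compact subsets of $(0,\infty)$.

\section{Asymptotic Analysis - Part I}\label{sec:I}

We use the variables
\[
x=iy,\qquad z=\frac ya,\qquad a=\pi n,
\]
and set $p_n(y)=i^{-n}P_n(iy)$. The positive $x$-axis is the negative imaginary $y$-axis. The words upper, lower, right and left refer to the $y$-plane. We write $E_{12},E_{21}$ for the matrix units, $\sigma_3=\operatorname{diag}(1,-1)$ and $\mathsf J=E_{12}-E_{21}$.

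\subsection{The Riemann--Hilbert Problem}
Define
\[
w(y)=\frac1\pi e^{\mp i\pi\nu/2}K_\nu(\pm y),\qquad \pm\re y>0,
\]
and denote the right and left pieces by $w_r$ and $w_l$. The function $K_\nu$ has no zeros for $|\arg y|\le\pi/2$ \cite[\S10.42]{DLMF}. Hence each piece continues without zeros to a slightly larger sector, and $|w|\asymp|y|^{-\nu}$ as $y\to0$. For $x>0$ the connection formulas \cite[\S10.27]{DLMF} give
\begin{equation}\label{eq:wrl}
w_r=\tfrac i2H^{(1)}_\nu(x),\qquad w_l=-\tfrac i2H^{(2)}_\nu(x),\qquad w_r-w_l=iJ_\nu(x).
\end{equation}
Rotating the two Hankel functions in opposite directions, we get for every $\rho>0$
\begin{equation}\label{eq:rot}
\cL[f]=\int_0^\rho f(x)J_\nu(x)\,dx+\int_{\im y=-\rho}f(iy)w(y)\,dy,
\end{equation}
whenever $f$ is analytic and of polynomial growth in $\re x\ge0$.

We seek a $2\times2$ matrix $Y$, analytic in $\C\setminus\R$, such that
\begin{enumerate}[(Y1)]
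\item $Y_+=Y_-(I+wE_{12})$ on $\R\setminus\{0\}$;
\item $Y(y)=\big(I+Y^{(1)}/y+O(y^{-2})\big)y^{n\sigma_3}$ as $y\to\infty$;
\item as $y\to0$, $Y$ is bounded in the upper half-plane and $Y(I+wE_{12})$ is bounded in the two lower quadrants.
\end{enumerate}
This is the problem of Fokas, Its and Kitaev \cite{FIK}, with a condition at the origin that allows a non-integrable weight.

For a polynomial $p$ and $y\notin\R$, let $q[p](y)$ be the result of applying the right-hand side of \eqref{eq:rot}, with $\rho<|\im y|$, to the function $x\mapsto p(-ix)/\big(2\pi i(-ix-y)\big)$.

\begin{lemma}\label{lem:Y}
If $Y$ exists, then $\Delta_n\ne0$, $Y_{11}=p_n$, $Y_{12}=q[p_n]$, and
\begin{equation}\label{eq:ratio}
\Delta_{n+1}/\Delta_n=(-1)^{n+1}2\pi i\,Y^{(1)}_{12}.
\end{equation}
\end{lemma}

\begin{proof}
For $y$ in a lower quadrant, the residue theorem shows that $q[p]+pw$ is given by the same integrals with $\rho>|\im y|$. These continue $q[p]$ from the upper half-plane. They are bounded near $0$, because $J_\nu$ is H\"older continuous and vanishes there. So the row $(p,q[p])$ satisfies (Y1) and (Y3).

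If $Y$ exists, then $\det Y=1$ and $Y_{11}$ is a monic polynomial of degree $n$. The difference $Y_{12}-q[Y_{11}]$ is entire and vanishes at infinity, hence is zero. Now (Y2) gives the orthogonality of $Y_{11}$. If $p$ has degree less than $n$ and is orthogonal to all such polynomials, then $(p,q[p])Y^{-1}$ is entire and $O(1/y)$, so $p=0$. Thus $\Delta_n\neq0$. The coefficient of $y^{-n-1}$ in $q[p_n]$ gives \eqref{eq:ratio}, since $\cL[x^nP_n]=\Delta_{n+1}/\Delta_n$.
\end{proof}

\subsection{A Scalar Factorization}
For $z\in\C\setminus[-1,1]$ let
\[
u=z+\sqrt{z^2-1},\qquad b=\frac{u-i}{u+i},\qquad g=iz\log b+\log u,
\]
where $|u|>1$. We have $\re b>0$ and $\re(u/z)>0$, and we use principal logarithms and powers of these two functions. The function $e^{ng}$ is single valued. Direct calculation gives $g'=i\log b$, $g=\log(2ez)+O(z^{-2})$ at infinity, and
\begin{equation}\label{eq:bjump}
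\log b_++\log b_-=-i\pi\sgn z,\qquad g_++g_-=\pi|z|,\qquad z\in(-1,1)\setminus\{0\}.
\end{equation}
Put $\ell(z)=\big|\log|b(z)|\big|$. We have $|b|<1$ in the upper half-plane and $|b(\bar z)|=1/|b(z)|$. On $(-1,1)$ the function $\ell/\pi$ is the density of $\mu$, so
\[
g(z)=\log(2e)+\int\log(z-s)\,d\mu(s).
\]
Also $\ell(z)=\log(1/|z|)+O(1)$ near $0$. Let $\xi=g\mp\pi z/2$ for $\pm\re z>0$. From $g'=i\log b$ we obtain
\begin{equation}\label{eq:xi}
\re\xi(z)=\int_0^{|\im z|}\ell(\re z+is)\,ds\qquad\text{for }|\re z|\le1.
\end{equation}
For real $|z|>1$, $\re\xi$ is negative and decreases linearly at infinity. At $\pm1$, $\xi$ vanishes to order $3/2$, modulo $\pi i$.

Next write
\[
w(y)=(2\pi)^{-1/2}e^{\mp i\pi\nu/2}(\pm y)^{-1/2}e^{\mp y+h(y)},\qquad\pm\re y>0,
\]
with $h(y)=O(1/y)$ at infinity. On $\R$ the function $h$ is real and even. Let
\[
\Theta(y)=\frac{\sqrt{y^2-a^2}}{2\pi}\int_{-a}^a\frac{h(s)\,ds}{\sqrt{a^2-s^2}\,(y-s)},
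\]
so that $\Theta$ is even and $\Theta_++\Theta_-=h$ on $(-a,a)$. Define
\begin{equation}\label{eq:D}
D(y)=\kappa\,e^{-ng(z)}\Big(\frac{u(z)}{y}\Big)^{1/4}b(z)^{\beta}e^{\Theta(y)},\qquad \kappa^2=\frac{(-1)^k}{\sqrt{2\pi}} .
\end{equation}
By \eqref{eq:bjump}, $D_+D_-=w$ on $(-a,a)\setminus\{0\}$, whatever the integer $k$. At infinity,
\begin{equation}\label{eq:Dinf}
D(y)=d\,y^{-n}\big(1-i\beta/z+O(z^{-2})\big),\qquad (-1)^kd^2>0 .
\end{equation}

\begin{lemma}\label{lem:D}
\begin{enumerate}[(i)]
\item For each $\delta>0$, both $\Theta$ and $h$ are $O(n^{-1}\log n)$ for $|z|\ge\delta$. For each $c>0$, they are bounded uniformly in $n$ for $|y|\ge c$.
\item Let $|z|\le1/2$ and $\pm\im y>0$, and put $X=\mp iy$. Then
\begin{equation}\label{eq:Dloc}
D^2=(-1)^{n+k}C_\pm\,n^{\mp2\beta}X^{-\nu\pm2\beta}(1+X)^{\nu-1/2}e^{-2nG(X/a)+r(y)} .
\end{equation}
Here $C_\pm>0$ depend continuously on $\nu$, $r$ is bounded uniformly in $n$, $r\to0$ as $y\to0$ and $n\to\infty$, and
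\begin{equation}\label{eq:G}
2nG(X/a)=\frac{2X}{\pi}\Big(\log\frac{2a}{X}+1+O(|z|^2)\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|z|\ge\delta$. The part $|s|\le\delta a/2$ of the integral defining $\Theta$ contributes $O(n^{-1}\log n)$, since $\int_{-a}^a|h|=O(\log n)$. On the remaining part $h$ is analytic and $O(1/n)$, and a deformation of the contour gives $O(1/n)$.

Let $|z|\le1/2$, and let $\mathcal C$ be the Cauchy transform on $\R$, with kernel $1/(2\pi i(s-y))$. Since
\[
\frac1{s-y}\Big(\frac{\sqrt{a^2-y^2}}{\sqrt{a^2-s^2}}-1\Big)=O\Big(\frac{|s|+|y|}{a\sqrt{a^2-s^2}}\Big),
\]
we have $\Theta=\pm\mathcal Ch+O(n^{-1}\log n)$. The function
\[
h_0(s)=h(s)-\Big(\frac14-\frac\nu2\Big)\log\frac{s^2}{1+s^2}
\]
is real, even and H\"older continuous, with $h_0=O(1/s)$ and $h_0'=O(s^{-2})$ at infinity. So $\mathcal Ch_0$ is bounded, and $\pm\mathcal Ch_0\to h_0(0)/2$ as $y\to0$. The Cauchy transform of the logarithm is explicit, and we obtain
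\[
2\Theta=\Big(\frac12-\nu\Big)\log\frac X{1+X}\pm2\,\mathcal Ch_0+O\Big(\frac{\log n}n\Big).
\]
This completes (i). With $t=X/a$ we have
\[
\frac uy=\frac{t+\sqrt{1+t^2}}X,\qquad b^{\mp1}=\frac{1+\sqrt{1+t^2}}t,\qquad g=G(t)\pm\frac{i\pi}2,
\]
where $G(t)=t\log\frac{1+\sqrt{1+t^2}}{t}+\arcsinh t$. Substitution in \eqref{eq:D} gives (ii).
\end{proof}

\subsection{First Transformations}
Let $T=d^{-\sigma_3}YD^{\sigma_3}$, so that $T\to I$ at infinity, and put
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{D^2}{w}=e^{-2n\xi}\chi,\qquad
\chi=e^{\pm i\pi\beta}\Big(\frac uz\Big)^{1/2}(\pm z)^{1/2}\,b^{2\beta}e^{2\Theta-h},\qquad\pm\re y>0 .
\end{equation}
The jump of $T$ is $I+\Lambda^{-1}E_{12}$ for real $|y|>a$, and it is $(I+\Lambda_-E_{21})\mathsf J(I+\Lambda_+E_{21})$ on $(-a,a)$.

Fix a single lens around $(-1,1)$ in the $z$-plane, contained in $|\re z|<1$, and a small $\delta>0$ such that the lens contains the disc $|z|\le2\delta$. Set $S=T(I\mp\Lambda E_{21})$ in the upper and lower parts of the lens, and $S=T$ elsewhere. Then $S$ has the jump $\mathsf J$ on $(-a,a)$ and the jump $I+\Lambda E_{21}$ on the lips. Since $w_r\ne w_l$, it also jumps across the imaginary axis inside the lens.

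Inside the lens we use a hat for continuation from above. Thus $\widehat S=S$ and $\widehat\Lambda=\Lambda$ in the upper part, while $\widehat S=S\mathsf J$ and $\widehat\Lambda=1/\Lambda$ in the lower part. Both are analytic across $(-a,a)\setminus\{0\}$. Put
\[
\Psi=\widehat S\,x^{k\sigma_3}.
\]
We orient the real $x$-axis in the usual way, so that its $+$ side is $\re y>0$. Then
\begin{equation}\label{eq:Psijump}
\begin{aligned}
\Psi_+&=\Psi_-(I+\eta_1E_{12}),& \eta_1&=x^{-2k}D^2\,(w_l^{-1}-w_r^{-1}),&& x>0,\\
\Psi_+&=\Psi_-(I+\eta_2E_{21}),& \eta_2&=x^{2k}D^2\,(w_l^{-1}-w_r^{-1}),&& x<0 .
\end{aligned}
\end{equation}
Undoing the definitions, we find
\[
d^{\sigma_3}\Psi=
\begin{cases}
Y(I-w^{-1}E_{21})(x^kD)^{\sigma_3},&\im y>0,\\
Y(I+wE_{12})(I-w^{-1}E_{21})(x^kw/D)^{\sigma_3},&\im y<0 .
\end{cases}
\]
By \eqref{eq:Dloc}, the diagonal factors and their inverses are bounded as $y\to0$. Hence \emph{condition (Y3) holds if and only if $\Psi$ is bounded at the origin}.

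For later use we record that, inside the lens,
\begin{equation}\label{eq:T11}
\frac{Dp_n}{d}=T_{11}=
\begin{cases}\widehat S_{11}+\Lambda\widehat S_{12},&\im y>0,\\ \widehat S_{12}+\Lambda\widehat S_{11},&\im y<0.\end{cases}
\end{equation}
Also, by \eqref{eq:xi} and \eqref{eq:Lambda}, away from $z=\pm1$,
\begin{equation}\label{eq:logLambda}
\log|\widehat\Lambda|=-\frac2\pi\int_0^{\im y}\ell\Big(\frac{\re y+is}a\Big)ds-2\beta\ell(z)+O\big(|\im z|+|2\Theta-h|\big).
\end{equation}

\section{Construction of the Parametrix at the Origin}\label{sec:origin}

\subsection{Step One: The Jumps on the Scale $1/\log n$}
Let $\zeta=\tau x$. Fix $\theta_0>0$ so small that $w_r$ and $w_l$ are analytic and zero-free in the sectors $|\arg(\pm x)|\le\theta_0$. Then $\eta_1$ and $\eta_2$ are analytic in the respective sectors.

\begin{lemma}\label{lem:jumps}
Let $\delta$ be small. There is $C_\nu>0$, continuous in $\nu$, such that with
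\[
\gamma=i(-1)^{n+k}C_\nu\,n^{2\beta}\tau^{-\nu},\qquad f_1=\eta_1/\gamma,\qquad f_2=\gamma\eta_2,
\]
the following holds in the respective sectors for $|x|\le2\delta a$. For some $C,c>0$,
\[
|f_1|\le C|\zeta|^\nu e^{-c\sqrt{|\zeta|}},\qquad |f_2|\le C\tau^{-2\nu}|\zeta|^\nu e^{-c\sqrt{|\zeta|}},
\]
and $f_1/(\zeta^\nu e^{-\zeta})\to1$ uniformly for bounded $\zeta$.
\end{lemma}

\begin{proof}
By \eqref{eq:wrl}, near the positive $x$-axis
\[
w_l^{-1}-w_r^{-1}=\frac{4iJ_\nu(x)}{H^{(1)}_\nu(x)H_\nu^{(2)}(x)}.
\]
As $x\to0$, this is asymptotic to a positive multiple of $ix^{3\nu}$. There $X=x$, and in \eqref{eq:Dloc} we have $x^{-2k}X^{-\nu-2\beta}=x^{-2\nu}$. For bounded $\zeta$, \eqref{eq:G} gives $2nG=\zeta+o(1)$. This defines $C_\nu$ and proves the limit.

Near the negative $x$-axis we have $X=-x$ and $x^{2k}X^{-\nu+2\beta}=1$, while $1/w=O(|x|^\nu)$ at the origin. Together with the behavior of $w$ at infinity, this shows that $n^{-2\beta}|\eta_1|$ and $n^{2\beta}|\eta_2|$ are both at most
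\[
C|x|^\nu(1+|x|)^C\exp\big(|\im x|-2n\re G(X/a)\big).
\]
For small $\delta$, the exponent is at most $-c|x|\log(a/|x|)$, by \eqref{eq:G}. If $|x|\le\sqrt n$, this is at most $-c'|\zeta|$. If $|x|\ge\sqrt n$, it is at most $-c'\sqrt{|\zeta|}$, since then $|\zeta|\le|x|^2$. The bounds follow.
\end{proof}

\subsection{Step Two: The Model Problem}
Let $\pi_j$ be the monic orthogonal polynomials for $\zeta^\nu e^{-\zeta}$ on $(0,\infty)$, with squared norms $\mathsf h_j=j!\,\Gamma(j+\nu+1)$. Let $\Phi^0$ be the solution of the corresponding problem of \cite{FIK} in degree $k$. It has the jump $I+\zeta^\nu e^{-\zeta}E_{12}$ on $(0,\infty)$ and is bounded at $0$. Its first column is $(\pi_k,\,-2\pi i\,\pi_{k-1}/\mathsf h_{k-1})^T$, and
\begin{equation}\label{eq:Phi0}
\Phi^0(\zeta)\zeta^{-k\sigma_3}=I+\frac1\zeta\begin{pmatrix}*&-\mathsf h_k/(2\pi i)\\-2\pi i/\mathsf h_{k-1}&*\end{pmatrix}+O(\zeta^{-2}),
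\end{equation}
uniformly up to the contour. For $k=0$ we read $1/\mathsf h_{-1}=0$.

\begin{lemma}\label{lem:model}
For large $n$ there is a matrix $\Phi$ of determinant one, bounded at $0$ and analytic off $[-2\delta a\tau,2\delta a\tau]$, with jump $I+f_1E_{12}$ on the positive part of this segment and $I+f_2E_{21}$ on the negative part, such that
\[
\Phi(\zeta)=\Big(I+\frac{o(1)}{1+|\zeta|}\Big)\Phi^0(\zeta)\qquad\text{uniformly for }|\zeta|\le\delta a\tau .
\]
\end{lemma}

\begin{proof}
Extend $f_1$ and $f_2$ by zero beyond the segment. The quotient $\Phi(\Phi^0)^{-1}$ must have the jump $I+v$ on $\R$, where
\[
v=(f_1-\zeta^\nu e^{-\zeta})\,\Phi^0E_{12}(\Phi^0)^{-1}\quad(\zeta>0),\qquad v=f_2\,\Phi^0E_{21}(\Phi^0)^{-1}\quad(\zeta<0).
\]
The first matrix factor is a polynomial. The second is analytic and of polynomial growth in the sector about the negative axis. By Lemma~\ref{lem:jumps}, with a smaller $c$,
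\[
\|v(\zeta)\|\le o(1)\,|\zeta|^\nu e^{-c\sqrt{|\zeta|}}
\]
in both sectors. Fix $p>\max(1,1/\nu)$. The small norm theory gives a solution $I+\mathcal C[\mathsf m v]$, with $\mathsf m-I$ small in $L^p(\R)$.

If $\zeta$ makes an angle of at least $\theta_0/2$ with $\R$, then $|s-\zeta|\ge c(|s|+|\zeta|)$ for real $s$. H\"older's inequality then bounds $\mathcal C[\mathsf mv](\zeta)$ by $o(1)/(1+|\zeta|)$. For the other points with $|\zeta|\le\delta a\tau$, we first move the two halves of the segment to the edges of the sectors, keeping their endpoints fixed. This is possible because $v$ is analytic, and the same estimate applies.
\end{proof}

\subsection{Step Three: Matching}
The global parametrix is
\[
N(z)=\exp\big(\vartheta(z)\mathsf J\big),\qquad\vartheta(z)=\frac1{4i}\log\frac{z-1}{z+1}.
\]
It satisfies $N_+=N_-\mathsf J$ on $(-1,1)$, $N_{11}\ne0$ and $N_{12}/N_{11}=i/u$. Let $\widehat N$ be its continuation from above across $(-1,1)$. We will use
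\begin{equation}\label{eq:N}
N(z)=I+\frac{i\,\mathsf J}{2z}+O(z^{-2}),\qquad \widehat N(0)=\frac{I+\mathsf J}{\sqrt2},\qquad \widehat N(0)^{-1}\widehat N'(0)=\frac i2\mathsf J .
\end{equation}
In the disc $U_0=\{|z|<\delta\}$ define
\begin{equation}\label{eq:M}
M=\lambda^{\sigma_3/2}\,\Phi(\zeta)\,\zeta^{-k\sigma_3}\lambda^{-\sigma_3/2},\qquad\lambda=\gamma\tau^{-2k}.
\end{equation}

\begin{prop}\label{prop:M}
The matrix $\widehat NMx^{k\sigma_3}$ has the jumps \eqref{eq:Psijump} and is bounded at the origin. For each $c>0$, uniformly for $c\le|x|\le\delta a$,
\begin{equation}\label{eq:Masy}
M=\begin{pmatrix}1+O(1/\zeta)&-(1+o(1))\,x_+/x\\-(1+o(1))\,x_-/x&1+O(1/\zeta)\end{pmatrix},
\end{equation}
where, with $A_\pm>0$ continuous in $\nu$,
\begin{equation}\label{eq:xpm}
x_+=(-1)^{n+k}A_+\,n^{2\beta}\tau^{-\nu-2k-1},\qquad x_-=(-1)^{n+k}A_-\,n^{-2\beta}\tau^{\nu+2k-1}.
\end{equation}
When $k=0$ we set $x_-=0$, and the $(2,1)$ entry in \eqref{eq:Masy} is to be read as $O(1/\zeta)$.
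\end{prop}

\begin{proof}
We have $Mx^{k\sigma_3}=\lambda^{\sigma_3/2}\Phi\gamma^{-\sigma_3/2}$, which gives the first claim. Formula \eqref{eq:Masy} follows from Lemma~\ref{lem:model} and \eqref{eq:Phi0}, with
\[
x_+=\frac{\lambda\mathsf h_k}{2\pi i\tau},\qquad x_-=\frac{2\pi i}{\lambda\tau\mathsf h_{k-1}} .
\]
If $k=0$, then $\beta>0$ and $|\lambda|\to\infty$, so the $(2,1)$ entry is $O(1/\zeta)$.
\end{proof}

So $M$ is close to $I$ on $\partial U_0$ when $x_\pm=o(n)$. By \eqref{eq:xpm}, this is the case when $-1/2<\beta\le1/2$, which is the reason for the choice \eqref{eq:beta}.

\section{Asymptotic Analysis - Part II}\label{sec:II}

\subsection{Soft Edges}
In the discs $|z\mp1|<\delta$, the jumps of $S$ are built from $\Lambda=e^{-2n\xi}\chi$. The factor $\chi$ is analytic off $[-1,1]$, satisfies $\chi_+\chi_-=1$, and equals $1$ at the endpoint. By Lemma~\ref{lem:D}(i), $\chi^{\pm1}$ are bounded uniformly in $n$. The usual Airy construction \cite{DKMVZ}, as used for this weight in \cite{DKR}, therefore gives local parametrices $P^{(\pm1)}$. They have the jumps of $S$, and $P^{(\pm1)}N^{-1}=I+O(1/n)$ on the boundary circles.

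\subsection{Final Transformation}
Put $R=\widehat S(\widehat NM)^{-1}$ in $U_0$, $R=S(P^{(\pm1)})^{-1}$ in the other two discs, and $R=SN^{-1}$ elsewhere. Condition (Y3) says that $R$ is analytic at the origin, and $R\to I$ at infinity.

Outside the discs, $R$ has jumps on the lips, on parts of the imaginary axis, and on the real axis beyond $\pm1$. They are exponentially close to $I$, by \eqref{eq:xi}, \eqref{eq:Lambda} and the sign of $\re\xi$ on $\R$. On $\partial U_0$ we have
\begin{equation}\label{eq:Rjump}
R_{\rm out}=R_{\rm in}\,\widehat NM\widehat N^{-1}.
\end{equation}
Assume \eqref{eq:beta}. Then this jump is $I+O(\varepsilon_n)$, by Proposition~\ref{prop:M}. The small norm theory \cite{DKMVZ} shows that $R$ exists for large $n$, and that
\begin{equation}\label{eq:R}
R(z)=I+O\Big(\frac{\varepsilon_n}{1+|z|}\Big).
\end{equation}
The estimate is uniform in $z$, because the jumps are analytic and the contours can be moved slightly. Reversing the transformations produces $Y$. By Lemma~\ref{lem:Y}, $P_n$ exists for all large $n$.

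\subsection{Orders Near an Odd Integer}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
We shift the index, and show that $\Delta_{n+1}$ has a zero when $n+k$ is odd. Keep $k$ fixed, and let $\nu$ vary in $[2k+1,2k+2]$ with $\beta=\nu/2-k$. The quantity
\[
m=-\frac{x_+}a=\frac{A_+}\pi\,n^{\nu-2k-1}\tau^{-\nu-2k-1}
\]
is positive and continuous in $\nu$. It tends to $0$ at $\nu=2k+1$ and to $\infty$ at $\nu=2k+2$. Choose an interval $I_n$ of orders on which $1\le m\le3$, with $m=1$ and $m=3$ at its endpoints. All points of $I_n$ have the asymptotic form stated in the theorem.

For $\nu\in I_n$, formula \eqref{eq:Masy} gives $M=I-imE_{12}/z+o(1)$ on $\partial U_0$. We solve \eqref{eq:Rjump} without the term $o(1)$ by setting
\[
R^0_{\rm out}=I+\frac{\varkappa}{z}\,\widehat N(0)E_{12}\widehat N(0)^{-1},\qquad
R^0_{\rm in}=R^0_{\rm out}\,\widehat N\Big(I+\frac{im}zE_{12}\Big)\widehat N^{-1}.
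\]
By \eqref{eq:N}, $R^0_{\rm in}$ is analytic at $0$ exactly when the residue of
\[
\Big(I+\frac\varkappa zE_{12}\Big)\Big(I+\frac{iz}2\mathsf J\Big)\Big(I+\frac{im}zE_{12}\Big)
\]
vanishes. This residue is $(\varkappa+im+\varkappa m/2)E_{12}$, so we take $\varkappa=-2im/(2+m)$.

The matrix $R^0$ has determinant one and is uniformly bounded. Hence $R(R^0)^{-1}$ solves a small norm problem, uniformly for $\nu\in I_n$. In particular $Y$ exists and $\Delta_n\neq0$ on $I_n$. Expanding $T=RN$ at infinity, we get
\[
\lim_{z\to\infty}zT_{12}=\frac\varkappa2+\frac i2+o(1)=\frac i2\Big(\frac{2-m}{2+m}+o(1)\Big).
\]
The left-hand side equals $Y^{(1)}_{12}/(ad^2)$. Therefore \eqref{eq:ratio} gives
\[
\frac{\Delta_{n+1}}{\Delta_n}=(-1)^n\pi a\,d^2\Big(\frac{2-m}{2+m}+o(1)\Big).
\]
The ratio is real and continuous in $\nu$. By \eqref{eq:Dinf}, it has opposite signs at the endpoints of $I_n$. So $\Delta_{n+1}$ vanishes somewhere in $I_n$.
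\end{proof}

\section{Asymptotics of the Polynomials and of the Quadrature Rule}\label{sec:proofs}

From now on \eqref{eq:beta} is in force. Inside the lens put
\[
\varrho=\widehat\Lambda\,\widehat S_{12}/\widehat S_{11}.
\]
By \eqref{eq:T11}, where $\widehat S_{11}\ne0$ the zeros of $p_n$ are the solutions of $\varrho=-1$.

\subsection{The Line of Zeros}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Existence was shown in Section~\ref{sec:II}. Outside any fixed neighborhood of $[-1,1]$, and for $\delta$ small enough, \eqref{eq:R} and the exponential smallness of $\Lambda$ in the lens give
\begin{equation}\label{eq:outer}
p_n(y)=\frac{d}{D(y)}N_{11}(z)\Big(1+O\Big(\frac{\varepsilon_n}{1+|z|}\Big)\Big).
\end{equation}
So there are no zeros there, and $n^{-1}\log|a^{-n}p_n(az)|\to\int\log|z-s|\,d\mu(s)$. A measure on $[-1,1]$ is determined by its potential off the interval, and (i) follows.

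Since $N_{11}=1+O(z^{-2})$, formulas \eqref{eq:outer} and \eqref{eq:Dinf} show that the zeros in the variable $z$ add up to $-i\beta+O(\varepsilon_n)$. Multiplying by $i\pi n$ gives (iii).

For (ii), take $\delta<\delta_0/2$ and consider a zero with $\delta_0\le|\re z|\le1-\delta_0$. By (i), $\im z=o(1)$. There $\widehat S=R\widehat N$, and the ratio $\widehat N_{12}/\widehat N_{11}$ is analytic, with modulus one on the real line. Hence
\[
\log|\widehat S_{12}/\widehat S_{11}|=O(\varepsilon_n+|\im z|).
\]
Recall that $\re x=-\im y$. By \eqref{eq:logLambda} and Lemma~\ref{lem:D}(i), the equation $|\varrho|=1$ becomes
\[
\frac2\pi\,\ell(\re z)\,(\re x-\pi\beta)=O\big(\varepsilon_n+|\im z|\,(1+|\re x|)\big).
\]
The factor $\ell(\re z)$ is bounded below. So $\re x$ is bounded, which gives $\im z=O(1/n)$, and (ii) follows.
\end{proof}

\subsection{Zeros Near the Real Axis}
In $U_0$ we have $\widehat S=R\widehat NM$. By \eqref{eq:N} and \eqref{eq:R}, the first row of $R\widehat N$ is
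\[
(e_1,e_2)=2^{-1/2}(1,1)+O(|z|)+o(1).
\]
Fix $c>0$. For $c\le|x|\le\delta a$, formula \eqref{eq:Masy} gives
\begin{equation}\label{eq:Srow}
\sqrt2\,\widehat S_{11}=1+\theta_1-(1+\theta_2)\frac{x_-}x,\qquad
\sqrt2\,\widehat S_{12}=1+\theta_3-(1+\theta_4)\frac{x_+}x,
\end{equation}
with $\theta_j=O(|z|)+o(1)$.

Let $x_*=x_+$ if $\beta>0$, and $x_*=x_-$ if $\beta\le0$. By \eqref{eq:xpm}, $x_*$ is real, $x_*=o(n)$ and $|x_*|\gtrsim(\log n)^3$, while the other of the two numbers $x_\pm$ tends to $0$. Let $B_*$ be the disc $|x-x_*|\le|x_*|/2$.

Outside $B_*$ we have $|x-x_*|\ge(|x|+|x_*|)/5$. So, for small $\delta$,
\[
|\widehat S_{11}|\asymp1+|x_-/x|,\qquad|\widehat S_{12}|\asymp1+|x_+/x| .
\]
The average of $\ell$ over the segment in \eqref{eq:logLambda} is $\log(a/|x|)+O(1)$. Hence, for $c\le|x|\le\delta a$ and $x$ outside the interior of $B_*$,
\begin{equation}\label{eq:rho}
\log|\varrho|=\frac2\pi\re x\,\Big(\log\frac a{|x|}+O(1)\Big)-2\beta\log\frac a{|x|}+\log\frac{|x|+|x_+|}{|x|+|x_-|}+O(1).
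\end{equation}
We take $\delta$ so small that the bracket multiplying $\re x$ is at least $1$.

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
(i) Let $\zeta$ be bounded. By \eqref{eq:T11},
\[
p_n=d\,\Pi\,\big(\Psi_{11}+x^{2k}\widehat\Lambda\Psi_{12}\big),
\]
where $\Pi=x^{-k}/D$ in the upper half-plane and $\Pi=x^{-k}D/w$ in the lower one. The function $\Pi$ is continuous across $(-a,a)\setminus\{0\}$. By \eqref{eq:Dloc} and \eqref{eq:G}, it follows that $\Pi=\Pi_ne^{-\zeta/2}(1+o(1))$ for a constant $\Pi_n$. The same formulas give $\gamma x^{2k}\widehat\Lambda=O(\tau^{-2\nu})$.

The first row of $\Psi$ is $(e_1\lambda^{1/2},e_2\lambda^{-1/2})\Phi\gamma^{-\sigma_3/2}$. By Lemma~\ref{lem:model}, $p_n$ is therefore a constant multiple of
\[
e^{-\zeta/2}\Big(\lambda\big(\Phi^0_{11}(\zeta)+o(1)\big)+\Phi^0_{21}(\zeta)+o(1)\Big).
\]
If $\beta>0$, then $|\lambda|\to\infty$, so $\pi_k$ dominates. If $\beta\le0$, then $k\ge1$ and $\lambda\to0$, so $\pi_{k-1}$ dominates. In both cases the degree is $\lceil\nu/2\rceil-1$.

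(ii) On $B_*$ the entries in \eqref{eq:Srow} are bounded, and $\Lambda\to0$ by \eqref{eq:logLambda}. So by \eqref{eq:T11}, the analytic function $\sqrt2\,T_{11}$ equals $1-x_+/x+o(1)$ on $B_*$ if $x_*>0$, and $1-x_-/x+o(1)$ if $x_*<0$.

In the two cases listed in the theorem, this is $1-x_*/x+o(1)$. Hurwitz's theorem, in the variable $x/x_*$, gives exactly one zero in $B_*$. It is asymptotic to $x_*$, and it is real because $P_n$ is real. In the remaining cases the function is $1+o(1)$, and $B_*$ contains no zero.

(iii) By the proof of (ii), $x^{(n)}\notin B_*$. Put $|\varrho|=1$ in \eqref{eq:rho} and divide by $\log n$. This gives
\[
\frac2\pi(1-s+o(1))\re x^{(n)}=2\beta(1-s)-\sgn(\beta)\max\{0,2|\beta|-s\}+o(1),
\]
which is the claim.
\end{proof}

\subsection{Convergence of the Rule}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We may assume $\eta\le1$. Let $E=Y_{12}/Y_{11}=q[p_n]/p_n$. The polynomial that interpolates $v\mapsto1/(v-y)$ at the zeros of $p_n$ differs from this function by $p_n(v)/(p_n(y)(v-y))$. Thus $2\pi iE(y)$ is the error of the rule for this function, with $\cL$ understood as in the definition of $q$. We have $E=D^2T_{12}/T_{11}$, so inside the lens
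\begin{equation}\label{eq:E}
E=\frac{w\varrho}{1+\varrho}\quad(\re x<0),\qquad E=-\frac{w}{1+\varrho}\quad(\re x>0).
\end{equation}

Let $\mathcal G=\{|\re x|<c+\eta|\im x|\}$. For large $n$ its closure does not meet $B_*$. We estimate $E$ outside $\mathcal G$ and outside the interior of $B_*$, in three ranges.

\begin{enumerate}[(a)]
\item If $|x|\le(\log n)^2$, the second and third terms on the right of \eqref{eq:rho} add up to $o(\log n)$, by \eqref{eq:xpm}. So
\begin{equation}\label{eq:rhosmall}
|\varrho|=n^{(2/\pi+o(1))\re x},
\end{equation}
and \eqref{eq:E} gives $|E|\le|w|\,n^{-2c/\pi+o(1)}$.

\item If $(\log n)^2\le|x|\le\delta a$, then $|\re x|\ge c'|x|$. Now \eqref{eq:rho} and \eqref{eq:E} give $|E|\le n^Ce^{-c'|x|}$.

\item If $|x|\ge\delta a$, then $z$ stays at a positive distance from $[-1,1]$, so $T_{12}/T_{11}$ is bounded. By \eqref{eq:bjump} and the minimum principle, $\re g>0$ off $[-1,1]$. Hence $|E|\le C|D|^2\le(2+|z|)^{-c'n}$.
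\end{enumerate}

In (a) and (b), $\varrho$ tends to $0$ or to $\infty$, and in (c) formula \eqref{eq:outer} applies. So the outlier is the only possible node outside $\mathcal G$.

Take $\rho<c$ in \eqref{eq:rot}, and apply Cauchy's formula to $f$ in $\mathcal G\cap\{|y|<r\}$. Since $E=O(y^{-2n-1})$, we can let $r\to\infty$ when $n$ is large. We obtain
\[
Q_n^{\mathcal G}[f]-\cL[f]=\int_{\partial\mathcal G}f(iy)E(y)\,dy,
\]
where $Q_n^{\mathcal G}$ keeps only the nodes in $\mathcal G$. By (a)--(c), the integral is at most $n^{-2c/\pi+o(1)}$ in modulus.

The weight of the outlier is, up to sign, $\oint_{\partial B_*}E\,dy$. By (b), it is smaller than any power of $n$. So including a positive outlier does not change the estimate.

Finally, for $f(x)=1/(x+c)$ the error of the full rule has modulus $2\pi|E(ic)|$. By \eqref{eq:E} and \eqref{eq:rhosmall}, this is $n^{-2c/\pi+o(1)}$, and omitting the outlier does not affect it.
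\end{proof}

\end{document}
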